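\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\Real}{\mathbb R}
\newcommand{\Ham}{\mathcal H}
\newcommand{\dir}{\mathbf e}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Optimal Energy Conservation for Weak Solutions of the Incompressible Euler Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For periodic boundary conditions and in any dimension $d\geq2$, every solenoidal $L^2$-vectorfield is the initial value of a global weak solution of the Euler equations which has the initial energy at all times but at most one. We show that the exceptional time cannot be removed. There are initial data whose admissible solution is unique up to a prescribed time $T$, conserves energy before $T$, and vanishes at $T$. In two dimensions, the data that force a drop of the energy at time $T$ are dense.
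\end{abstract}

\section{Introduction}
Let $Q=[0,2\pi]^d$ with $d\geq2$. We denote by $H(Q)$ the space of $Q$-periodic solenoidal vectorfields in $L^2_{loc}$ with mean zero, by $H_w(Q)$ the same space with its weak topology, and we set $E(v)=\frac12\int_Q|v|^2dx$. A \emph{weak solution} of the Euler equations
\begin{equation}\label{euler}
\partial_tv+\dv(v\otimes v)+\nabla p=0,\qquad \dv v=0
\end{equation}
with initial data $v_0$ is a distributional solution $v\in C([0,\infty);H_w(Q))$ with $v(0)=v_0$. It is \emph{admissible} if $E(v(t))\leq E(v_0)$ for all $t$.

Wiedemann \cite{W} deduced from the work of De Lellis and Sz\'ekelyhidi \cite{DS} that every $v_0\in H(Q)$ has infinitely many weak solutions of bounded energy. Their energy jumps upwards at $t=0$. Admissible solutions were found for a dense set of data in \cite{SW}, and recently for all data by Demmel and Wiedemann \cite{DW}. The latter have the initial energy at almost every time, and it is left open in \cite[Section 1.4]{DW} whether drops at individual times can be excluded. One would like every $v_0$ to have a solution that conserves energy at \emph{every} time, and is therefore strongly continuous. This is true for generic data in two dimensions \cite{Gal}; see also \cite{CZZ} for strongly continuous solutions from certain rough data. We show that it is false in general, and that it fails by exactly one instant.

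\begin{thm}\label{main}
Let $d\geq2$ and $T>0$.
\begin{itemize}
\item[(a)] For every $v_0\in H(Q)$ there is an admissible solution with $E(v(t))=E(v_0)$ for all $t\geq0$ with at most one exception. There are infinitely many such solutions, unless $v$ is the only admissible one.
\item[(b)] There is $v_0\in H(Q)$, $v_0\neq0$, whose admissible solutions all coincide on $[0,T]$ and satisfy
\[
E(v(t))=E(v_0)\quad\text{for }0\leq t<T,\qquad v(T)=0 .
\]
\item[(c)] Let $d=2$. The data whose admissible solutions all coincide on $[0,T]$, conserve energy on $[0,T)$ and satisfy $E(v(T))<E(v_0)$ are dense in $H(Q)$. Every value $v(T)\in H(Q)$ and every initial energy larger than $E(v(T))$ occur for such data.
\end{itemize}
\end{thm}

The new statements are (b) and (c). Part (a) is a small refinement of \cite{DW} which can be read off from Armegioiu's paper \cite[Section 2]{Arm}, and we include a short proof. It is also shown in \cite{Arm} that an admissible solution which is unique on $[0,T]$ conserves energy on $[0,T)$. By (b), this does not extend to the endpoint.

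Note that the data in (b) have no admissible solution in $C([0,T];L^2)$, so the weak continuity in the existence theorem of \cite{DW} cannot be improved. They have exactly one solution with non-increasing energy, and it comes to rest instantaneously.

We obtain (b) and (c) from Baire's theorem and the fact that in two dimensions every subsolution is a weak limit of \emph{smooth} solutions (Theorem \ref{smooth}). Most of the paper is devoted to the latter. We replace the vorticity by point vortices, and the Reynolds stress by repulsive forces between them. These forces are exerted by one small and fast vortex dipole, which bounces from vortex to vortex. A topological argument selects initial data for which the dipole follows its itinerary and the errors are corrected before they can grow.

Our initial data are only known to lie in $L^2$, and for $d=2$ their vorticity must be unbounded by \cite{Yud}. We do not decide whether smooth data can force an energy drop when $d\geq3$, nor whether (c) holds in those dimensions.

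\section{Preliminaries}
Let $\mathbb P$ be the projection onto $H(Q)$. A \emph{subsolution} is a pair $(u,M)$, where $u$ is continuous in time with values in $H_w(Q)$, $M=(M_t)$ is a weakly* measurable family of symmetric matrix-valued measures on the torus, and
\[
\partial_tu+\mathbb P\dv M=0,\qquad M_t\geq u(t)\otimes u(t).
\]
Its \emph{generalised energy} is $\frac12\tr M_t(Q)$. We often suppress $M$. We shall use the following standard facts, cf.\ \cite{BDS,DW,Arm}.

\begin{itemize}
\item[(S1)] If the generalised energy is at most $E_0$, then $E(u(t))\leq E_0$ for all $t$. If equality holds on an interval, $u$ is a weak solution there.
\item[(S2)] Such subsolutions can be concatenated. Their velocities form a convex set, which is compact in $C([0,T];H^{-1})$.
\item[(S3)] Every $u_0\in H(Q)$ is the initial value of a global subsolution with generalised energy at most $E(u_0)$, namely a Galerkin limit. To \emph{restart} $u$ at time $t$ means to continue it in this way from $u(t)$.
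\item[(S4)] A smooth solution $v$ is the only subsolution that starts from $v(0)$ and has generalised energy at most $E(v(0))$.
\end{itemize}
Let $\mathcal R=(\nabla+\nabla^T)\Delta^{-1}\mathbb P$, so that $\dv\mathcal R=\mathbb P$. This operator is bounded on $L^\infty$ and from $H^{-1}$ to $L^2$. Hence:
\begin{itemize}
\item[(S5)] If $M\geq u\otimes u$ and $\partial_tu+\mathbb P\dv M=f$, then $(u,M-\mathcal Rf+|\mathcal Rf|I)$ is a subsolution. The correction adds at most $C\norm{f(t)}_{H^{-1}}$ to the generalised energy.
\end{itemize}

The next result is the criterion of \cite{DS} in its periodic form \cite[Theorem 2]{W}, applied to the trace-free part of $M$ and the energy density $\frac12\tr M$.

\begin{thm}\label{convexint}
Let $(u,M)$ be a subsolution on $[0,\infty)$ which for $t>0$ is smooth and satisfies $M>u\otimes u$. Suppose that $\tr M\in C([0,\infty);L^1(Q))$. Then there are infinitely many weak solutions $v$ with $v(0)=u(0)$ and $|v(x,t)|^2=\tr M(x,t)$ for every $t>0$ and a.e.\ $x$.
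\end{thm}

Our second tool will be proved in Section \ref{secsmooth}.

\begin{thm}\label{smooth}
Let $d=2$, $E_0>0$, and let $u$ be a subsolution on $[0,T]$ with generalised energy at most $E_0$. Then there are smooth solutions of \eqref{euler} with energy $E_0$ which converge to $u$ in $C([0,T];H^{-1})$.
\end{thm}

\section{Proof of Theorem \ref{main}}
\subsection{Existence}
Let $E_0=E(v_0)$, and consider the subsolutions that start from $v_0$ and have generalised energy at most $E_0$. If all of them satisfy $E(u(t))=E_0$ for all $t$, they are weak solutions by (S1). They then coincide, by (S2) and the strict convexity of $E$, and we are done.

Otherwise $t_*=\inf\{t:E(u(t))<E_0\}$ is finite for one of them. On $[0,t_*)$ this $u$ is a weak solution with energy $E_0$. As in \cite{Arm}, choose times $t_k\to t_*$ with $E(u(t_k))<E_0$, taking $t_k=t_*$ if $E(u(t_*))<E_0$. Let $u_k$ be $u$ restarted at $t_k$, and $\tilde u=\sum_{k\geq1}2^{-k}u_k$. For $t>t_*$ the generalised energy of $\tilde u$ is at most
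\[
\min\{E(u(t_*)),\,E_0-g(t)\},\qquad g(t)=\sum_{t_k<t}2^{-k}\big(E_0-E(u(t_k))\big)>0 .
\]

Let $(\chi_j)$ be a locally finite smooth partition of unity on $(t_*,\infty)$ with compact supports, and let $(\tilde u_j,\tilde M_j)$ be space-time mollifications of $(\tilde u,\tilde M)$. Put $u'=\sum\chi_j\tilde u_j$ and $M'=\sum\chi_j\tilde M_j$. Then $M'\geq u'\otimes u'$, and
\[
\partial_tu'+\mathbb P\dv M'=f:=\sum\chi_j'(\tilde u_j-\tilde u).
\]
Given a smooth function $\beta(t)>0$, sufficiently fine mollifications yield $\norm{f}_{H^{-1}}+\norm{u'-\tilde u}_{H^{-1}}\leq\beta$. With $M''=M'-\mathcal Rf+(\beta^2+|\mathcal Rf|^2)^{1/2}I$ we get a smooth subsolution such that $M''>u'\otimes u'$. Its generalised energy is at most
\[
\min\big\{E(u(t_*)),\,E_0-g\big(\tfrac{t+t_*}2\big)\big\}+C\beta(t).
\]
Choose $\beta$ so that this is less than $E_0$ and $\beta(t)\to0$ as $t\to t_*$. Since $u'(t)\rightharpoonup u(t_*)$ and $\tr M''\geq|u'|^2$, it follows that $\tr M''(t)\to|u(t_*)|^2$ in $L^1$. Now add a multiple $c(t)I$ to $M''$ so that the generalised energy equals $E_0$. Theorem \ref{convexint} provides infinitely many continuations of $u|_{[0,t_*]}$ with energy $E_0$ for all $t>t_*$. This proves (a).

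\subsection{The exceptional time}
\begin{prop}\label{baire}
Let $d=2$, and let $\bar u$ be a subsolution on $[0,T]$ with generalised energy at most $E_1<E_0$. Let $\mathcal S$ be the set of subsolutions on $[0,T]$ with generalised energy at most $E_0$. Then arbitrarily close to $\bar u$ in $C([0,T];H^{-1})$ there is $u\in\mathcal S$ such that $u(T)=\bar u(T)$, $E(u(t))=E_0$ for $t<T$, and no other velocity in $\mathcal S$ starts from $u(0)$.
\end{prop}

\begin{proof}
We use the maximal energy loss of \cite{Arm},
\[
\mathcal M(u_0,t)=\max\{E_0-E(w(t)):\ w\in\mathcal S,\ w(0)=u_0\}.
\]
By (S2) it is concave and weakly upper semicontinuous in $u_0$, and by (S3) it is non-decreasing in $t$. Let $X_0$ consist of the elements of $\mathcal S$ which agree with $\bar u$ near $t=T$, and let $X$ be its closure. For $T'<T$ and $0<\eta<E_0$ the set
\[
X(T',\eta)=\{u\in X:\ \mathcal M(u(0),T')<2\eta\}
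\]
is open in $X$. We claim that it is dense.

Let $u\in X_0$. Increasing $T'$, we may assume that $u=\bar u$ on $[T',T]$. Let $0<\delta\ll\theta\ll1$, and take from Theorem \ref{smooth} a smooth solution $v$ with energy $E_0$ within distance $\delta$ of $u$. The function $b\mapsto\mathcal M((1-b)v(0),T')$ is concave and upper semicontinuous on $[0,1]$, hence continuous. It vanishes at $0$ by (S4) and equals $E_0$ at $1$. Let $b$ be the first point where it equals $\eta$, and let $w$ be a corresponding maximiser, restarted at $T'$. After $T'$ the generalised energy of $w$ is at most $E_0-\eta$.

Let $\chi_1(t)$ decrease smoothly from $1$ to $0$ in the first third of $[T',T]$, and let $\chi_2(t)$ do so in the second third. Consider
\[
\tilde u=\bar u+(1-\theta)\chi_1(v-\bar u)+\theta\chi_2(w-\bar u).
\]
This is a time-dependent convex combination of subsolutions, and (S5) turns it into a subsolution. Its generalised energy is at most $E_0$ before $T'$. It is at most $E_0-\theta\eta+C\delta$ in the first third, and at most $(1-\theta)E_1+\theta E_0+C\theta$ afterwards. Here $C$ does not depend on $\theta$ and $\delta$. Hence $\tilde u\in X_0$, and its distance from $u$ is at most $\delta+C\theta$. Since $\tilde u(0)=(1-\theta b)v(0)$, we have $\mathcal M(\tilde u(0),T')\leq\eta$. This proves the claim.

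By Baire's theorem, a dense set of $u\in X$ satisfies $\mathcal M(u(0),t)=0$ for all $t<T$. For such $u$, all elements of $\mathcal S$ starting from $u(0)$ have energy $E_0$ on $[0,T)$. They coincide there by strict convexity, and at $T$ by weak continuity. Finally, $\bar u\in X$, and every $u\in X$ has $u(T)=\bar u(T)$.
\end{proof}

Every admissible solution with data $u(0)$ belongs to $\mathcal S$, and so equals $u$ on $[0,T]$. If $\bar u$ is given by (S3) and $E_0=E(u_0)+\eta$, then $\norm{u(0)-u_0}_{L^2}^2\leq3\eta$ once $u$ is close enough to $\bar u$. This is the density in (c). Applying (S3) backwards in time, we can instead prescribe $\bar u(T)$ and any $E_0>E(\bar u(T))$. This proves (c), and (b) for $d=2$.

For $d\geq3$, take such a $u$ with $u(T)=0$, and let $v_0=(u(x_1,x_2,0),0,\ldots,0)$. If $v$ is an admissible solution, the average of $(v_1,v_2)$ over $x_3,\ldots,x_d$ belongs to $\mathcal S$, so it equals $u$. For $t<T$ this average already carries the full energy, whence $v=(u,0,\ldots,0)$. Weak continuity gives $v(T)=0$. \qed

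\section{Proof of Theorem \ref{smooth}}\label{secsmooth}
A fast dipole was used to cancel a Reynolds stress in the convex integration scheme of Bru\`e, Colombo and Kumar \cite{BCK}. Controlling point vortices by one fast vortex is an idea of Dorsz and Glass \cite{DG}, and steering plane flows by perturbations of small energy goes back to Shnirelman \cite{Shn}. Here no external control is available, so the dipole has to be part of an exact solution.

Restart $u$ at $T$, mollify in space and forward in time, and add a positive multiple $c(t)I$ to $M$. This approximates $u$ by smooth subsolutions with $R:=M-u\otimes u>0$ and constant generalised energy slightly above $E_0$. The energy of a solution can be adjusted by the scaling $cv(x,ct)$ with $c\to1$. We may therefore assume that $(u,M)$ is smooth, that $R>0$ and that the generalised energy equals $E_0$, and we need only solutions whose energies tend to $E_0$. By Yudovich's theory \cite{Yud,MP}, solutions with uniformly bounded vorticity exist globally and depend continuously on their data in $L^2$. So it is enough to find solutions with bounded vorticity.

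We identify $\Real^2$ with $\mathbb C$, so that $x^\perp=ix$. Everything will depend on a parameter $\lambda\to\infty$, and
\[
\epsilon=\lambda^{-1/4}.
\]
Constants $C$ do not depend on $\lambda$. We shall fix finitely many further parameters one after another, each comparable to a fixed power of $\lambda$. \emph{The letter $P$ denotes a fixed power of $\lambda$, which may grow from line to line. It may depend on the parameters already fixed, but not on the one being chosen.}

\subsection{Reduction to a small stress}
The first lemma is one step of convex integration, with the waves of \cite{CDS} and transported phases as in \cite{Is}.

\begin{lem}\label{nash}
For a sequence $\lambda\to\infty$ there are smooth fields $U(t)\in H(Q)$ and trace-free symmetric $S$ with
\[
\partial_tU+\mathbb P\dv(U\otimes U+S)=0,\qquad |U|\leq C,
\]
\[
|S|+|E(U)-E_0|+\norm{U-u}_{H^{-1}}\leq C\lambda^{-1/2}
\]
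on $[0,T]$. Each derivative of $U$ and $S$ is bounded by a power of $\lambda$.
\end{lem}

\begin{proof}
Every positive definite matrix lies inside a cone spanned by three matrices $k^\perp\otimes k^\perp$, where the $k$ may be taken from any dense set of unit vectors. A partition of unity as in \cite{Nash} therefore gives two disjoint finite symmetric sets $\Lambda_0,\Lambda_1$ of rational unit vectors, and smooth $a_k=a_{-k}$, such that $R=\sum_{k\in\Lambda_j}a_k^2k^\perp\otimes k^\perp$ for $j=0,1$.

Let $\sum\chi_j(t)^2=1$, where only neighbouring $\chi_j$ overlap, their supports have length of order $\lambda^{-1/2}$, and $|\chi_j'|\leq C\lambda^{1/2}$. Let $\Phi_j$ be transported by $u$ and equal to the identity at some time in the support of $\chi_j$. For $\lambda$ divisible by the denominators of all $k$, set
\[
U=u+W,\qquad W=\lambda^{-1}\nabla^\perp\sum_j\sum_{k\in\Lambda_{j\bmod2}}\chi_ja_ke^{i\lambda k\cdot\Phi_j}.
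\]
Then $W=\sum i\chi_ja_kk^\perp e^{i\lambda k\cdot\Phi_j}+O(\lambda^{-1/2})$. Up to $O(\lambda^{-1/2})$, the matrix $W\otimes W-R$ is the sum of the terms
\[
-\tfrac12\chi_j\chi_{j'}a_ka_l\,(k^\perp\otimes l^\perp+l^\perp\otimes k^\perp)\,e^{i\lambda(k\cdot\Phi_j+l\cdot\Phi_{j'})},\qquad k+l\neq0 .
\]
This gives the energy estimate. As $|k|=|l|$, the vector $k+l$ is an eigenvector of the matrix in brackets. Up to gradients, the divergences of these terms therefore have the form $be^{i\lambda\phi}$ with $\norm b_{C^1_x}\leq C\lambda^{1/2}$ and $|\nabla\phi|\geq1/C$. The expression $\partial_tW+u\cdot\nabla W+W\cdot\nabla u$ is a sum of terms of the same form. With a symmetric $B$ such that $B\nabla\phi=b$ we have
\[
be^{i\lambda\phi}=\dv\big(Be^{i\lambda\phi}/i\lambda\big)+O(\lambda^{-1/2}).
\]
Apply $\mathcal R$ to the remainders, and let $S$ be minus the trace-free part of the sum of all the stresses obtained.
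\end{proof}

\subsection{Concentrated vortices}
Let $G$ be the periodic Green function, $\Delta G=\delta_0-(2\pi)^{-2}$, and $K=\nabla^\perp G$. Near $0$, $K$ differs from $K_0(z)=z^\perp/2\pi|z|^2$ by a smooth function. If $\omega$ is transported by $v=K*\omega$, then $v$ solves \eqref{euler}, whatever the mean of $\omega$. For points $x_k$ with circulations $\gamma_k$ we write
\[
V_k(x)=\sum_{j\neq k}\gamma_jK(x_k-x_j),\qquad \Ham(x)=-\sum_{j<k}\gamma_j\gamma_kG(x_j-x_k).
\]
Positions are lifted to the plane, but the separation of vortices is measured on the torus. We need vortex patches to behave like points although their radius is only polynomially small. The proof combines the energy method of \cite{Tur} with the localisation method of \cite{MP}.

\begin{lem}\label{core}
There is an absolute constant $c$ with the following property. Let $P\geq2$ and $r\leq P^{-c}$. Let at most $P$ functions $\omega_k$ be transported by $K*\sum\omega_k$. Suppose that $\omega_k(0)$ is a multiple of the indicator of a disc of radius $r^6$ and has integral $\gamma_k$, where $1/P\leq|\gamma_k|\leq1$. As long as $t\leq P$ and the centres of mass $x_k(t)$ stay $1/P$ apart, $\omega_k$ is supported in $B_r(x_k)$ and $|\dot x_k-V_k(x)|\leq\sqrt r$.
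\end{lem}

\begin{proof}
The second assertion follows from the first, because $K$ is odd. We assume the first up to some time and improve it. Fix $k$ and let $\omega(z,t)=\omega_k(x_k+z,t)/\gamma_k$. This probability density is transported by
\[
\gamma_k\big(K_0*\omega+\nabla^\perp\Psi+b(t)\big),
\]
where $\Psi$ and $\nabla\Psi$ vanish at $z=0$ and $b=-\int\omega\nabla^\perp\Psi$. On $B_r$ we have $|\nabla^2\Psi|+|\partial_t\nabla^2\Psi|\leq P^C$. For the time derivative, this uses the symmetrisation bound
\begin{equation}\label{sym}
\Big|\iint\nabla\phi(z)\cdot K_0(z-z')f(z)f(z')\Big|\leq\norm{\nabla^2\phi}_\infty\norm f_{L^1}^2 .
\end{equation}
Let $I(t)=\sup_{[0,t]}\int|z|^2\omega$ and $\langle f,f'\rangle=\iint\log|z-z'|f(z)f'(z')$. Direct computation gives
\[
\frac d{dt}\Big(\frac1{4\pi}\langle\omega,\omega\rangle+\int\Psi\omega\Big)=\int\omega\,\partial_t\Psi .
\]
So $\langle\omega,\omega\rangle$ exceeds its initial value by at most $P^CI\leq1$.

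Rescale for a moment so that the initial disc has radius $1$. Then $\omega\leq1/\pi$, $\int\log^-|z-z'|\omega(z')dz'\leq\frac12$, and initially $\langle\omega,\omega\rangle=-\frac14$. Hence $\int\log^+|z-z_0|\omega\leq\frac32$ for some $z_0$ in the support, and half of the mass lies in $B_{e^3}(z_0)$. Write $\omega=\omega'+\omega''$, where $\omega''$ is the part outside $B_{2e^3}(z_0)$ and has mass $m$. By Riesz' rearrangement inequality $\langle\omega',\omega'\rangle\geq-\frac14-\frac m2$, while $\langle\omega'',\omega+\omega'\rangle\geq2m$. Thus $m\leq P^CI$. In the original scale we obtain $I\leq Cr^{12}+4r^2P^CI$, so that
\[
I\leq Cr^{12}.
\]

The function $q=|z|e^{2\pi\Psi}$ satisfies $(K_0+\nabla^\perp\Psi)\cdot\nabla q=0$ and $|q-|z||+|\partial_tq|\leq P^Cr^3$. Let $\omega^\alpha$ be the part of $\omega$ outside $B_{\alpha r}$, and $D_t$ the material derivative. For $|z|\geq(\alpha+0.1)r$ we have $|K_0*(\omega-\omega^\alpha)-K_0|\leq C\sqrt I/r^2$, and therefore
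\begin{equation}\label{Dq}
D_tq\leq P^Cr^3+\gamma_k\nabla q\cdot K_0*\omega^\alpha .
\end{equation}
Let $\phi=\chi((q-r^2t)/r)$, where $\chi$ increases from $0$ to $1$ on $[0.3,0.4]$. By \eqref{Dq} with $\alpha=0.1$ and by \eqref{sym},
\[
\frac d{dt}\int\phi\,\omega\leq Cr^{-2}(I/r^2)^2\leq Cr^{18}.
\]
So $\omega^{1/2}$ has mass at most $CPr^{18}$, and
\[
|K_0*\omega^{1/2}|\leq C\big(\norm{\omega^{1/2}}_{L^1}\norm\omega_\infty\big)^{1/2}\leq CPr^3.
\]
Now \eqref{Dq} gives $D_tq\leq P^Cr^3$ for $|z|\geq0.6r$. Hence no particle of $\omega$ reaches $|z|=0.8r$.
\end{proof}

\subsection{A planned motion of point vortices}
A \emph{strut} is a non-zero function $\ell(x)=|x_j-x_k-n|$ with $n\in2\pi\mathbb Z^2$, $|n|\leq C$, where $j=k$ is allowed. We also regard it as the segment from $x_k+n$ to $x_j$. It is \emph{$\delta$-clear} if it has distance at least $\delta$ from all periodic copies of the vortices, other than its two ends. A \emph{truss} is a combination $L=\sum w_\ell\ell$ of struts with weights $w_\ell\geq0$.

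All planned curves will stay in a fixed ball. Let $\mathcal N=\{\pm n_0,\pm in_0\}$, where the constant $n_0\in2\pi\mathbb N$ is so large that for differences $z$ of points in that ball the four vectors $\frac{z-n}{|z-n|}$, $n\in\mathcal N$, are within $\frac1{100}$ of $\pm1,\pm i$. Every vector $F$ is a combination of them with coefficients in $[0,2|F|]$. Moreover there are smooth functions $c_n(z)\in[\frac12,2]$ with
\begin{equation}\label{balance}
\sum_{n\in\mathcal N}c_n(z)\frac{z-n}{|z-n|}=0 .
\end{equation}

\begin{lem}\label{plan}
There are a power $P_1\geq\lambda$ of $\lambda$, a point $x_0$, and at most $P_1$ curves $y_k:[0,T]\to B_C$ with circulations $\gamma_k\geq1/P_1$, such that $\sum\gamma_k^2\leq\epsilon^2$, $\sum\gamma_k\dot y_k=0$, $|\dot y|+|\ddot y|\leq P_1$, and for every $t$:
\begin{itemize}
\item[(i)] The points $y_k$ and $x_0$ are $1/P_1$ apart.
\item[(ii)] $|\Ham(y)-E_0|\leq\epsilon/2$, and $\sum\gamma_kK(\cdot-y_k)\to u$ in distributions, uniformly in $t$, as $\lambda\to\infty$.
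\item[(iii)] $\psi=\sum\gamma_kG(\cdot-y_k)$ satisfies $\nabla\psi(x_0)=0$ and $\nabla^2\psi(x_0)=\Omega I$, with $\Omega$ independent of $t$.
\item[(iv)] Let $\sum F_k=0$, $|F_k-\gamma_k(V_k(y)-\dot y_k)^\perp|\leq1/P_1$ and $|\epsilon'-\epsilon|\leq1/P_1$. Then there is a truss $L$ with $\nabla_kL(y)=F_k$ and $L(y)=\epsilon'$, whose struts are $1/P_1$-clear and stay $1/P_1$ away from the copies of $x_0$.
\end{itemize}
\end{lem}

\begin{proof}
\emph{Step 1: Sampling.} Let $f=-\dv S$ and $\rho=A+\operatorname{curl}U$, where the constant $A\leq P$ is so large that $A/2\leq\rho\leq2A$ and $|f|\leq A$. The vorticity equation reads
\[
\partial_t\rho+\dv(\rho b)=0,\qquad b=U+f^\perp/\rho,\qquad|b|\leq C.
\]
Take $0\leq\varphi\in C_c^\infty(1,2)$ with $\int r^2\varphi\,dr=2$. Writing $z=x-x'$ for the shortest difference on the torus, put
\[
w(x,x')=\frac{\varphi(|z|/h)}{\pi h^3}\Big(C\lambda^{-1/2}+\frac{2\,z\cdot S(x-z/2)z}{|z|^2}\Big).
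\]
This kernel is symmetric and non-negative. Taylor expansion gives
\[
\int w(x,x')\frac z{|z|}dx'=f(x)+O(Ph),\qquad\iint w|z|\leq C\lambda^{-1/2}.
\]
We fix $h$ so that the error $O(Ph)$ is at most $\lambda^{-2}$.

Next let $N$ be large, $\eta=N^{-1/100}$, $h_1=N^{-1/20}$, $\delta=\eta^2/N$ and $\gamma=(2\pi)^2A/N$. Choose $N$ independent integral curves $y_k$ of $b$, starting in $Q$ with law $\rho/N\gamma$. They have the law $\rho(t)/N\gamma$ at each time. With probability tending to $1$, the following hold:
\begin{itemize}
\item[(1)] $|\gamma\sum\phi(y_k)-\int\phi\rho|\leq CAN^{-1/7}\operatorname{Lip}\phi$ for all $t$ and $\phi$;
\item[(2)] $N^{-2}\sum_{j\neq k,\ |y_j-y_k|\leq h_1}(|y_j-y_k|+\delta)^{-1}\leq\eta$ for all $t$;
\item[(3)] at most $\eta N$ curves ever come within $\delta$ of another one.
\end{itemize}
For (1), apply Hoeffding's inequality with deviation $N^{-3/7}$ to the squares of a grid of mesh $N^{-1/7}$, at times spaced by $N^{-1/7}$. The expression in (2), with $2h_1$ in place of $h_1$, has mean at most $Ch_1$ and variance at most $C(h_1^2/N+N^{-2}\log N)$. So Chebyshev's inequality at $C/\delta$ equally spaced times shows that (2) fails with probability at most $Ch_1^2/\eta^4\to0$. For (3), the expected number of such pairs is at most $CN^2\delta=CN\eta^2$.

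Fix such a sample and discard the curves in (3). If a kernel satisfies $|J(x,x')|\leq P/|z|$ and $|\nabla J|\leq P/|z|^2$, then for all $t$
\begin{equation}\label{mc}
\gamma\sum_j\Big|\gamma\sum_{k\neq j}J(y_j,y_k)-\int J(y_j,x')\rho(x')dx'\Big|\leq P\eta .
\end{equation}
Indeed, cut $J$ smoothly at distance $h_1$. The inner part is controlled by (2). The outer part has Lipschitz constant $PN^{1/10}$, so (1) applies to it. The discarded curves contribute at most $P\eta$ to it, by (1) for $\phi=(|\cdot-y_k|+h_1)^{-1}$.

Let $L_0$ be the truss in which the shortest strut between $y_j$ and $y_k$ has weight $\gamma^2w(y_j,y_k)/\rho(y_j)\rho(y_k)$. Apply \eqref{mc} to $K$, to $G$, and to the kernels that appear in $L_0$ and $\nabla L_0$. If $N$ is a large power of $\lambda$, we get $N\gamma^2\leq\epsilon^2/2$, $\Ham(y)=E_0+O(\lambda^{-1/2})$, the convergence in (ii), and
\begin{equation}\label{resid}
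\sum_k\big|\gamma(V_k(y)-\dot y_k)^\perp-\nabla_kL_0(y)\big|\leq C\lambda^{-2},\qquad L_0(y)\leq C\lambda^{-1/2}.
\end{equation}
In particular $|\gamma\sum\dot y_k|\leq C\lambda^{-2}$. Subtracting the mean velocity from all curves, we keep these properties and achieve $\sum\dot y_k=0$. Since the curves have bounded length, some point $x_0$ stays $1/P$ away from all of them.

\emph{Step 2: Three vortices around $x_0$.} Let $\iota$ be the next small parameter. We add three vortices, called \emph{guards}, with circulation $\iota^{2/3}$ at the points $x_0+\iota\zeta_j(t)$. We translate the other vortices by a common vector, a multiple of $\iota^{5/3}\sum\zeta_j$, so that $\sum\gamma_k\dot y_k=0$ persists. Since $\Delta\psi$ is constant near $x_0$, (iii) amounts to $\partial_z\psi(x_0)=\partial_z^2\psi(x_0)=0$. These equations have the form
\[
\sum\zeta_j^{-1}=r_1(\zeta,t),\qquad\sum\zeta_j^{-2}=r_2(\zeta,t),
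\]
with $r_1,r_2=O(P\iota^{1/3})$ in $C^2$. The left sides vanish when the $\zeta_j$ are the unit vectors with arguments $15^\circ$, $135^\circ$, $255^\circ$, and their derivative with respect to two of the $\zeta_j$ is invertible there. The implicit function theorem gives a solution within $P\iota^{1/3}$ of this triangle in $C^2([0,T])$. Including the guards changes $\Ham$ and the sum in \eqref{resid} by at most $P\iota^{1/3}$.

\emph{Step 3: Clear struts.} Fix $t$. In the space of all $(F,\epsilon')$ with $\sum F_k=0$, let $\mathcal B$ be the $\ell^1$-ball of radius $1/\lambda$ around $\big((\gamma_k(V_k-\dot y_k)^\perp)_k,\epsilon\big)$. Let vortex $1$ be one of those from Step 1. Every point of $\mathcal B$ equals $(\nabla L,L)(y)$ for a truss of total weight at most $P$. To see this, add to $L_0$ the struts $|x_k-x_1-n|$, $n\in\mathcal N$, with weights that correct $\nabla_kL$ for each $k\neq1$. By \eqref{resid} this raises $L$ by $O(1/\lambda)$, and $\nabla_1L$ is then correct too. Finally, add a multiple of the constant strut $|x_1-x_1-2\pi|$ to reach $L=\epsilon'$.

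We now replace each of these struts by a polygon. For the moment, treat the guards and $x_0$ as a single point. By the pigeonhole principle there is $m\in[\sqrt\iota,2\sqrt\iota]$ such that no point of the periodic configuration has distance in $(m,m+\sqrt\iota/P]$ from the strut. Join the points within distance $m$ in the order in which they occur along it. They are $1/P$ apart, so all edges have the direction of the strut up to $P\sqrt\iota$.

If a copy of $x_0$ is an interior vertex, replace it by the guard whose coordinate transverse to the strut, relative to $x_0$, has the largest modulus. If the strut ends at a guard, it is nearly parallel to an axis. In both cases the transverse coordinate of the guard used differs by at least $\iota/5$ from those of $x_0$ and of the other two guards. Thus all edges are $\iota/10$-clear and stay $\iota/10$ away from the copies of $x_0$. The sum of their vectors $(\nabla\ell,\ell)$ differs from that of the strut by at most $P\sqrt\iota$.

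So $\mathcal B$ lies within distance $P\sqrt\iota$ of the closed convex cone generated by such clear struts. For small $\iota$, the separation theorem shows that this cone contains the concentric ball of radius $1/2\lambda$. This gives (iv).
\end{proof}

\subsection{Correcting errors through the initial data}
Deviations from the planned motion may grow exponentially in $P_1$, while we can only afford polynomial accuracy. We therefore store corrections in the positions of very weak \emph{memory vortices} near $x_0$, where by (iii) they are hardly distorted. The vortices of Lemma \ref{plan} will be called the \emph{main} ones.

Let $\tau$ be of order $P_1^{-c}$, with $c$ a large constant and $T/\tau\in\mathbb N$. On $B_{2\tau}(x_0)$ we have $\nabla^2\psi=\Omega I+O(P_1^C\tau)$. Hence, up to time $T$, the area-preserving flow of $\nabla^\perp\psi$ maps $B_\tau(x_0)$ into $B_{2\tau}(x_0)$ and changes distances by a factor of at most $2$. Choose a trajectory $y_q$ of this flow for each pair $q=(k,j)$, where $k$ is a main vortex and $1\leq j\leq T/\tau$, and one further trajectory $y_*$.

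Take the starting points independent and uniform in $B_\tau(x_0)$. Then with positive probability the trajectories are $1/P$ apart, and at time $j\tau$ the struts $|x_q-x_k-n|$, $n\in\mathcal N$, are $1/P$-clear. Indeed, such a strut fails to be $\delta$-clear only if $y_q$ is within $P\delta$ of one of at most $P$ lines that do not depend on $y_q$. These are the lines through $y_k+n$ which meet a copy of another vortex or have a lattice direction. We fix such a choice. The struts remain $1/P$-clear in the windows $W_j=[j\tau-\tau',j\tau)$, where $\tau'=1/P$ is small and $\tau/\tau'\in\mathbb N$.

Let $a$ be the next small parameter, and give the memory vortices the circulation $a^2$. From now on $x$, $y$, $V$ and $\Ham$ include them. A common translation of all curves by $O(Pa^2)$ restores $\sum\gamma_k\dot y_k=0$. Let $\theta>0$ be a small constant. For $\sigma\in[0,T]$ consider the truss
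\[
L^\sigma=L^\sigma_{main}+\frac{\theta a^2}{\tau'}\sum_{q=(k,j):\ \sigma\in W_j}\ \sum_{n\in\mathcal N}c_n\big(y_q(\sigma)-y_k(\sigma)\big)\,|x_q-x_k-n|
\]
and the vectorfield
\begin{equation}\label{field}
\mathcal F^\sigma_k(x)=\exp\Big(\frac{\Ham(y(\sigma))-\Ham(x)}\epsilon\Big)\Big(\frac{L^\sigma(x)}\epsilon V_k(x)+\frac1{\gamma_k}\nabla_k^\perp L^\sigma(x)\Big).
\end{equation}
By \eqref{balance} the double sum has zero gradient at $y(\sigma)$. By (iv) we can choose the truss $L^\sigma_{main}$ so that $L^\sigma(y(\sigma))=\epsilon$, and so that $\dot y-\mathcal F^\sigma(y)$ is $O(Pa^4)$ for the main vortices. (The required $F_k$ sum to $O(Pa^4)$, and we subtract this from one of them.) For the memory vortices, $\dot y-\mathcal F^\sigma(y)=O(Pa^2)$. All struts of $L^\sigma$ are $1/P$-clear at $y(\sigma)$, and the weights of $L^\sigma_{main}$ sum to at most $P_1$. No regularity in $\sigma$ will be needed.

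Write $\xi=x-y$. For $q=(k,j)$, let $B_q$ be the Hessian of $\sum c_n|z-n|$ at $z=(y_q-y_k)(j\tau)$, with the $c_n$ frozen. It satisfies $I/C\leq B_q\leq CI$. Given parameters $p_q\in[-1,1]^2$, define $x(0)$ by
\begin{equation}\label{init}
\xi_k(0)=0,\qquad -\big(B_qe^{i\Omega j\tau}\xi_q(0)\big)^\perp=a\,p_q,\qquad\xi_*(0)=-\sum_q\xi_q(0),
\end{equation}
where $k$ runs over the main vortices. Put $\nu=\theta a^3$.

\begin{lem}\label{steer}
The following holds if $a$ is small enough. Let $\kappa\leq a^5$ divide $\tau'$, and let $x(0),x(\kappa),\ldots,x(\sigma_1)$ satisfy \eqref{init} and
\begin{equation}\label{rec}
x(\sigma+\kappa)=x(\sigma)+\kappa\mathcal F^\sigma(x(\sigma))+O(\kappa a^4).
\end{equation}
Suppose that $|\gamma_k\xi_k(j\tau)|_\infty<\nu/5$ for all main vortices and all $j\tau<\sigma_1$. Then $|\xi|\leq Pa\leq\frac12\sqrt a$ up to $\sigma_1$. If $\sigma_1=j\tau>0$, then moreover
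\begin{equation}\label{read}
|\gamma_k\xi_k(j\tau)-\nu p_{(k,j)}|_\infty\leq\nu/2 .
\end{equation}
\end{lem}

\begin{proof}
Interpolate $\xi$ linearly. Assume that, up to some time, $|\gamma_k\xi_k|\leq3\nu$ for the main vortices and $|\xi_q|\leq a^{3/4}$ for the memory vortices. For the latter,
\[
\dot\xi_q=i\Omega\xi_q+O(P_1^C\tau|\xi_q|)+\mathbf 1_{W_j}O(\theta|\xi_q|/\tau')+O(Pa^{3/2}),
\]
where the third term is absent for $q=*$. Therefore
\begin{equation}\label{mem}
|\xi_q(\sigma)-e^{i\Omega\sigma}\xi_q(0)|\leq C\theta|\xi_q(0)|+Pa^{3/2}.
\end{equation}
In particular $\sum_q|\xi_q|\leq P_1^Ca/\tau$, where from now on $q=*$ is included in such sums.

Summed over all vortices, $\sum\gamma_k\mathcal F^\sigma_k=0$. Hence $a^2\sum_q\xi_q=-\sum_{main}\gamma_k\xi_k+O(Pa^4)=O(P_1\nu)$. The memory vortices enter $\Ham$ and the velocities $V_k$ of the main vortices through sums $a^2\sum_q\phi(x_q)$, where $\phi$ is bounded by $P_1^C$ in $C^2$ near $x_0$; their mutual energy contributes $O(Pa^4)$. Expanding at $x_0$ gives
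\[
a^2\sum_q\big(\phi(x_q)-\phi(y_q)\big)=\nabla\phi(x_0)\cdot a^2\sum_q\xi_q+O\Big(P_1^C\tau a^2\sum_q|\xi_q|\Big)=O(P_1^C\nu).
\]
The double sum in $L^\sigma$ differs from its value at $y$ by $O(Pa^4)$. By \eqref{mem} and \eqref{init}, it contributes $\frac\nu{\tau'}(p_{(k,j)}+O(\theta))$ to $\nabla_k^\perp L^\sigma$ during $W_j$. So for the main vortices and $(j-1)\tau\leq\sigma<j\tau$,
\[
\gamma_k\dot\xi_k=\mathbf 1_{W_j}\frac\nu{\tau'}\big(p_{(k,j)}+O(\theta)\big)+O(P_1^C\nu).
\]
Here $C$ does not depend on the exponent $c$ in the choice of $\tau$, so we may assume $P_1^C\tau\to0$. Integrating from $(j-1)\tau$ improves the assumed bounds and gives \eqref{read}.
\end{proof}

We fix $a$ so small that, in addition, $|x-y(\sigma)|\leq\sqrt a$ implies three things: $|\Ham(x)-E_0|\leq2\epsilon$, the clear struts remain $1/P$-clear at $x$, and their directions change by $o(1)$. From now on $P$ may depend on $a$.

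\subsection{The dipole}
Let $\kappa$ be the next small parameter, and set $s=\kappa^3$ and $\Gamma=\sqrt{2\pi\epsilon}$. By (iv), the clear struts connect all main vortices. So for each $\sigma=0,\kappa,\ldots,T-\kappa$ there is a closed walk from vortex $1$, along struts that are clear at $y(\sigma)$, which traverses each of them
\begin{equation}\label{count}
\frac{\kappa w_\ell}{\Gamma s}\exp\Big(\frac{\Ham(y(\sigma))-E_0}\epsilon\Big)+O(1)
\end{equation}
times, where $w_\ell\geq0$ is its weight in $L^\sigma$. Concatenate these walks, append one more clear strut, and lift the result to the plane. This gives a sequence of vertices $x^{(0)},x^{(1)},\ldots$, each of the form $x_k+n$. Let $\Theta_m$ be the argument of $x^{(m+1)}-x^{(m)}$ in the planned configuration, lifted so that $\pi\leq\Theta_{m+1}-\Theta_m<3\pi$.

We add two vortices $z_\pm$ with circulations $\pm\Gamma$, and write
\[
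z=\tfrac12(z_++z_-),\qquad D=z_+-z_-=i|D|\dir .
\]
On its own this dipole would move with velocity $\Gamma\dir/2\pi|D|$. We say that it \emph{leaves $x^{(m)}$ with aim $\alpha_m$} if $|z-x^{(m)}|\leq2s^{1/3}$, $(z-x^{(m)})\cdot\dir\geq\frac12s^{1/3}$ and
\[
\arg\dir-\arg(x^{(m+1)}-z)=s^{1/2}\alpha_m .
\]
Here $\arg\dir$ is continued in time, and the second argument is taken near $\Theta_m$.

At time $t_0=0$ let $x$ be given by \eqref{init}. Let $z=x^{(0)}+s^{1/3}e^{i\Theta_0}$ and $|D|=s\exp((E_0-\Ham(x))/\epsilon)$, and let the aim be a further parameter $\alpha_0\in[-1,1]$. Replace all vortices by patches as in Lemma \ref{core}, with $r$ a large power of $s$. We obtain an exact solution which depends continuously on $(\alpha_0,p)$. As long as $t\leq2T$ and all centres are $s/C$ apart, the centres obey the point vortex equations up to $O(s^{10})$. We use the letters $x_k,z_\pm$ for these centres.

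When the dipole leaves $x^{(m)}$, let $\hat x$ be the configuration $x$ in which that vortex has been shifted by $\Gamma D/\gamma$, with $\gamma$ its circulation. Thus $|\hat x-x|\leq Ps$.

\begin{lem}\label{leg}
Let $O$ be a relatively open set of parameters. Suppose that on $O$ the dipole leaves $x^{(m)}$ with $|\alpha_m|<1$ at a continuously varying time $t_m\leq\frac32T$. Suppose that until then all centres were $s/C$ apart, and that $|x(t_m)-y(\sigma)|\leq\sqrt a$, where the strut $\ell$ from $x^{(m)}$ to $x^{(m+1)}$ belongs to the walk for $\sigma$. Then there is a continuous function $\alpha_{m+1}:O\to[-1,1]$ such that
\begin{equation}\label{sign}
\pm\alpha_m>\tfrac12\quad\Longrightarrow\quad\alpha_{m+1}=\pm1 .
\end{equation}
Where $|\alpha_{m+1}|<1$, the dipole leaves $x^{(m+1)}$ with aim $\alpha_{m+1}$ at a continuously varying time $t_{m+1}$, and the centres remain $s/C$ apart. In that case
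\begin{equation}\label{incr}
\begin{aligned}
t_{m+1}-t_m&=\Gamma se^{(E_0-\Ham)/\epsilon}\,\frac\ell\epsilon+O(Ps^{4/3}),\\
\hat x_k(t_{m+1})-\hat x_k(t_m)&=\Gamma se^{(E_0-\Ham)/\epsilon}\Big(\frac\ell\epsilon V_k+\frac1{\gamma_k}\nabla_k^\perp\ell\Big)+O(Ps^{4/3}),
\end{aligned}
\end{equation}
where the right sides are evaluated at $x(t_m)$.
\end{lem}

\begin{proof}
The Hamiltonian of all vortices, including $z_\pm$, is conserved up to $O(Ps^9)$. At times $0$ and $t_m$ it equals $\Ham(x)+\epsilon\log|D|+O(Ps^{2/3})$ plus a fixed constant. Hence, at $t_m$,
\begin{equation}\label{size}
|D|=se^{(E_0-\Ham)/\epsilon}\big(1+O(Ps^{2/3})\big)\in[e^{-3}s,e^3s].
\end{equation}
The estimates below hold as long as $|D|/s\in[e^{-4},e^4]$ and the centres are $s/C$ apart, and they show that these conditions persist. The constant $C$ is absolute.

\emph{The flight.} If $z$ has distance $\varrho\geq s^{1/3}/4$ from the other vortices, then
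\[
|\dot D|\leq Ps/\varrho^2,\qquad\dot z=\frac{\Gamma\dir}{2\pi|D|}+O(P/\varrho),\qquad\dot x_k=V_k+O(Ps/\varrho^2).
\]
Put $x'=x^{(m+1)}$ and $\zeta=(z-x')\bar\dir$. Since $\ell$ is clear, the dipole flies along it until $\re\zeta=-s^{1/3}$. This takes the time $2\pi|D|\ell/\Gamma+O(Ps^{4/3})$, and $D$ changes by a factor $1+O(Ps^{2/3})$. On arrival,
\begin{equation}\label{offset}
\im\zeta=\ell s^{1/2}\alpha_m+O(Ps^{2/3}).
\end{equation}

\emph{The encounter.} Let $\gamma>0$ be the circulation of $x'$, and $\mu=\gamma/\Gamma$. Then $1/P\leq\mu\leq\sqrt\epsilon$. Up to a common velocity $O(P)$, the points $z_+,z_-,x'$ move like three vortices in the plane, with errors $O(P(s+|\zeta|))$. Let $Z$ be the square $|\re\zeta|,|\im\zeta|<C_0s$, where $C_0$ is a large constant. Outside $Z$, for $|\zeta|\leq2s^{1/3}$,
\[
\dot\zeta=\frac\Gamma{2\pi|D|}\big(1+O(s/|\zeta|)\big),\qquad|\dot D/D|\leq C\gamma/|\zeta|^2+P .
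\]
So along any stretch outside $Z$ the real part of $\zeta$ increases and the path has slope at most $\frac12$. Along such a stretch $\im\zeta$ changes by $O(s\log\frac1s)$ and $\log D$ by $o(1)$.

If $\zeta$ meets $Z$, then $|\zeta|\leq3C_0s$ from that moment until $\re\zeta=C_0s$, after which it cannot return. In this phase we use the two classical invariants of three vortices (cf.\ \cite{Aref}). With $r_\pm=|x'-z_\pm|$ they are
\[
|D|^2-\mu(r_+^2-r_-^2)\qquad\text{and}\qquad\log|D|-\mu\log(r_+/r_-).
\]
During a time $Ps^2$ the errors change them by $O(Ps^4)$ and $O(Ps^2)$, respectively. The first invariant shows that $\log|D|$ changes by $O(\mu)$. The second then shows that $\log(r_+/r_-)$ stays bounded, so $r_\pm\geq s/C$. Now let $Y=\Gamma D+\gamma(x'-z)$. The impulse $\Gamma D+\gamma x'$ has derivative $O(P)$, so
\[
Y=i\Gamma|D|\big(\dir+O(\mu)\big),\qquad\dot Y=-\frac{\gamma\Gamma}{2\pi|D|}\big(\dir+O(\mu)\big).
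\]
Consequently $\arg Y$ increases at the rate $(1+o(1))\gamma/2\pi|D|^2$. In other words, the dipole keeps turning to the left for as long as it carries $x'$ with it.

We conclude that $\arg\dir$ is non-decreasing during the encounter, up to $o(1)$. Within a time $Ps^{4/3}$, either it has increased by $6\pi$, or the dipole \emph{exits}, meaning that $\re\zeta=s^{1/3}$. We stop at the first of these events.

\emph{The new aim.} Follow $\arg((z_+-x')\bar\dir)$ continuously from its value near $\pi$ on arrival. At an exit it is close to a multiple of $2\pi$. If the dipole exits and this multiple is $2\pi$, let $\alpha_{m+1}$ be its aim, truncated to $[-1,1]$. In all other cases let $\alpha_{m+1}=1$.

This function is continuous. Near a parameter for which the dipole turns by less than $5\pi$, the exit is transversal, so its time is continuous and the multiple is constant. Near a parameter for which it turns by more than $4\pi$, we have $\alpha_{m+1}=1$, because $\Theta_{m+1}-\Theta_m<3\pi$.

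If $|\alpha_m|>\frac12$, then by \eqref{offset} $\zeta$ misses $Z$ and the dipole turns by $o(1)$. For $\alpha_m>\frac12$ the multiple is $0$, so $\alpha_{m+1}=1$. For $\alpha_m<-\frac12$ it is $2\pi$, and $\Theta_{m+1}-\Theta_m\geq\pi$ gives $\alpha_{m+1}=-1$. This is \eqref{sign}.

Finally, let $|\alpha_{m+1}|<1$ and let $t_{m+1}$ be the exit time. During the encounter, $\Gamma D+\gamma x'$ and all other $x_k$ change by $O(Ps^{4/3})$. So apart from the drift $V_k$ during the flight, $\hat x$ changes by the transfer of the impulse $\Gamma D=i\Gamma|D|\dir$ from $x^{(m)}$ to $x^{(m+1)}$. The gradient of $\ell$ at these two ends is $\mp\dir+O(Ps^{1/3})$. Together with \eqref{size} and $2\pi/\Gamma=\Gamma/\epsilon$, this gives \eqref{incr}.
\end{proof}

\subsection{Choice of the parameters}
Let $t(\sigma)$ be the time at which the walk for $\sigma$ begins, with $t(T)$ the end of the last walk, and write $x(\sigma)$ for the configuration at that time. One walk has at most $P\kappa/s$ steps, and $x$ moves by at most $P\kappa$ during it. Summing \eqref{incr} with the multiplicities \eqref{count} gives
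\[
x(\sigma+\kappa)=x(\sigma)+\kappa\mathcal F^\sigma(x(\sigma))+O(P\kappa^2).
\]
We fix $\kappa$ so small that this implies \eqref{rec}. As long as Lemma \ref{steer} applies, we also get $t(\sigma+\kappa)-t(\sigma)=\kappa(1+o(1))$.

Define decreasing relatively open subsets $O_0\supset O_0'\supset O_1\supset\cdots$ of the cube of parameters $(\alpha_0,p)$ as follows. Let $O_0=\{|\alpha_0|<1\}$. If $m=m(j)$ is the index with $t_m=t(j\tau)$, let $O_m'$ be the part of $O_m$ where $|\gamma_k\xi_k(j\tau)|_\infty<\nu/5$ for all main vortices. For all other $m$ let $O_m'=O_m$. By Lemma \ref{steer}, Lemma \ref{leg} applies on $O_m'$, and we let $O_{m+1}$ be the part of $O_m'$ where $|\alpha_{m+1}|<1$.

We claim that the last of these sets is not empty. To each coordinate of the cube we assign a pair of open sets. To $\alpha_0$ we assign
\[
A_0^\pm=\{\pm\alpha_m>\tfrac12\text{ for some $m$ for which $\alpha_m$ is defined}\}.
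\]
To the $l$-th component of $p_{(k,j)}$ we assign
\[
A^\pm_{kjl}=O_{m(j)}\cap\{\pm\gamma_k(\xi_k(j\tau))_l>\nu/10\}.
\]
The two sets of each pair are disjoint; for $A_0^\pm$ this follows from \eqref{sign}. Moreover, $A^\pm$ misses the face on which its coordinate equals $\mp1$. For $A_0^\pm$ this holds because that face lies in $A_0^\mp$, and for the other pairs it follows from \eqref{read}.

If the claim were false, these sets would cover the cube. Take a subordinate partition of unity, and form for each coordinate the difference of the two functions belonging to $A^+$ and $A^-$. It is non-negative on the upper face and non-positive on the lower face of that coordinate. By the Poincar\'e--Miranda theorem, all these differences have a common zero. Since the sets of each pair are disjoint, all functions of the partition vanish at that point, which is absurd.

So there are parameters for which the dipole completes its itinerary. Let $v$ be the corresponding solution. At the times $t(\sigma)=\sigma+o(1)$ its vortices are within $\sqrt a$ of $y(\sigma)$, and the dipole has impulse $O(s)$. By Lemma \ref{plan}(ii), $v(t(\sigma))-u(\sigma)\to0$ in distributions, uniformly in $\sigma$. All radii and distances are bounded below by a fixed power of $1/\lambda$, so
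\[
E(v)=\Ham(x(0))+O\Big(\big(\Gamma^2+\sum\gamma_k^2\big)\log\lambda\Big)+o(1)=E_0+O(\epsilon\log\lambda)+o(1).
\]
Thus $E(v)\to E_0$, and the compactness in (S2) gives $v\to u$ in $C([0,T];H^{-1})$. \qed

\end{document}
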